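\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rhp}{Riemann-Hilbert problem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\db}{\bar\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Steepest descent on a torus without lenses]{Nonlinear steepest descent on a torus without lenses: the Landau-Lifshitz equation revisited}
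\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Desiraju, Its and Prokhorov on the large time behavior of soliton free solutions of the Landau-Lifshitz equation. The proof uses one parametrix on the whole torus, obtained by letting the parameter of the parabolic cylinder functions vary with the spectral parameter. The error improves from $\cO(t^{-2/3})$ to $\cO(t^{-1+\epsilon})$, and an overall sign in the leading term is corrected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large time asymptotics for an integrable equation are usually extracted from an oscillatory Riemann-Hilbert problem by the method of Deift and Zhou \cite{DZ93}. One approximates the reflection coefficient by analytic functions, opens lenses, matches a global parametrix with local ones, and solves a singular integral equation for the error. When the spectral parameter lies on a curve of positive genus, the last step also requires a choice of Cauchy kernel, and scalar kernels have additional poles.

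The basic example of genus one is the Landau-Lifshitz (LL) equation
\begin{equation}\label{LL}
\partial_tL=L\times\partial_x^2L+L\times JL,\qquad |L|=1,\qquad J=\operatorname{diag}(J_1,J_2,J_3),\quad J_1<J_2<J_3 .
\end{equation}
Its Lax pair is due to Sklyanin \cite{Skl79} and to Borovik and Robuk \cite{BR81}. The inverse problem was posed on the torus by Mikhailov \cite{Mik82} and studied by Rodin \cite{Rod84}. Bikbaev and Its \cite{BI88} derived the soliton free asymptotics. The rigorous proof, and the only one known to us, is that of Desiraju, Its and Prokhorov \cite{DIP25}, who carried out all of the steps above on the torus. Our purpose is to give a simpler proof, and we keep their conventions.

Let $\rho=\frac12\sqrt{J_3-J_1}$ and $k^2=(J_2-J_1)/(J_3-J_1)$. Let $K,K'$ be the complete elliptic integrals of moduli $k$ and $k'=\sqrt{1-k^2}$, and put
\[
w_1=\frac{\rho}{\operatorname{sn}(\lambda,k)},\qquad w_2=\rho\,\frac{\operatorname{dn}(\lambda,k)}{\operatorname{sn}(\lambda,k)},\qquad w_3=\rho\,\frac{\operatorname{cn}(\lambda,k)}{\operatorname{sn}(\lambda,k)} .
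\]
With the Pauli matrices $\sigma_j$ and $P=\partial_xL\times L$, the Lax pair is $\partial_x\Psi=U\Psi$, $\partial_t\Psi=V\Psi$, where
\begin{equation}\label{UV}
U=-\ii\sum_{j=1}^3L_jw_j\sigma_j,\qquad V=\ii\sum_{j=1}^3\Big(2L_j\frac{w_1w_2w_3}{w_j}+P_jw_j\Big)\sigma_j .
\end{equation}
Suppose that $L-(0,0,1)$ is a Schwartz function of $x$. For $\lambda\in\R\setminus2K\Z$, the Jost solutions of the $x$-equation are fixed by $F_\pm=\ee^{-\ii xw_3\sigma_3}+o(1)$ as $x\to\pm\infty$. If $(\sfa,\sfb)^T$ is the first column of $F_-^{-1}F_+$, then $\sfb/\sfa$ is the \emph{reflection coefficient}. One calls $L$ \emph{soliton free} if $\sfa$ has no zeros in $0\le\Im\lambda\le2K'$. As in \cite{DIP25}, we start from a function $\sfr$ such that
\begin{equation}\label{r}
\sfr\in C^\infty(\R),\qquad \sfr(\lambda+2K)=-\sfr(\lambda),\qquad \sfr^{(n)}(0)=0\quad\text{for all }n\ge0 .
\end{equation}
We call a $2\times2$ matrix function \emph{automorphic} if
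\[
F(\lambda+2K)=\sigma_3F(\lambda)\sigma_3,\qquad F(\lambda+2\ii K')=\sigma_1F(\lambda)\sigma_1 .
\]
Such a function lives on the torus with periods $4K$, $4\ii K'$. Let $\Sigma=\R+2\ii K'\Z$. From now on the subscripts $\pm$ (except in $F_\pm$ for the Jost solutions) refer to the upper and lower sides of $\R$.

\begin{rhp}\label{rhp}
Find $Y(\lambda)=Y(\lambda,x,t)$ with the following properties.
\begin{enumerate}
\item $Y$ is bounded and analytic in $\C\setminus\Sigma$.
\item On $\R$ we have $Y_+=Y_-G$, where
\[
G=\begin{pmatrix}1+|\sfr|^2&\bar\sfr\,\ee^{-2\ii tp}\\ \sfr\,\ee^{2\ii tp}&1\end{pmatrix},\qquad tp=xw_3-2tw_1w_2 .
\]
\item $Y$ is automorphic and $\det Y=1$.
\end{enumerate}
\end{rhp}

This is the problem of \cite[Section 4]{DIP25}. The jump imposed there on $\Im\lambda=2K'$, with $\sfr(\lambda+2\ii K')=-\overline{\sfr(\lambda)}$, follows from (2) and (3). We define $L$ by
\begin{equation}\label{L}
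Y(0,x,t)\,\sigma_3\,Y(0,x,t)^{-1}=\sum_{j=1}^3L_j(x,t)\sigma_j .
\end{equation}
The next two theorems contain Theorems 1.1 and 1.2 of \cite{DIP25}, with the correction explained in Remark \ref{rem:compare}.

\begin{theorem}\label{thm1}
Assume \eqref{r}. For all real $x,t$, Riemann-Hilbert problem \ref{rhp} has a solution, unique up to sign. The vector $L$ is a smooth real solution of \eqref{LL}. For every $t$, the function $L(\cdot,t)-(0,0,1)$ is Schwartz, and $L(\cdot,t)$ is soliton free with reflection coefficient $\sfr\,\ee^{-4\ii tw_1w_2}$. In particular, $L$ solves the Cauchy problem characterized by $\sfr$.
\end{theorem}

Let $\varkappa=x/t$. The phase $p=\varkappa w_3-2w_1w_2$ has exactly one stationary point $\lambda_0\in(-2K,0)$, and $\varphi_0:=-p''(\lambda_0)$ is positive (Section \ref{sec:variable}). We write
\[
\nu(r)=\frac1{2\pi}\log(1+|r|^2),\qquad \sfr_0=\sfr(\lambda_0),\qquad \nu_0=\nu(\sfr_0),\qquad p_0=p(\lambda_0),
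\]
\[
\hat\beta=\frac{2\rho}{w_1+w_2},\qquad \sfc=\int_{\lambda_0}^0\log\hat\beta(\eta-\lambda_0)\,d\nu(\sfr(\eta)) .
\]

\begin{theorem}\label{thm2}
Assume \eqref{r}, and fix $M,\epsilon>0$. As $t\to+\infty$, uniformly for $|x/t|\le M$,
\begin{align*}
L_1(x,t)&=-\frac1\rho\Big(\frac{2\nu_0}{t\varphi_0}\Big)^{1/2}w_2(\lambda_0)\cos\theta+\cO(t^{-1+\epsilon}),\\
L_2(x,t)&=-\frac1\rho\Big(\frac{2\nu_0}{t\varphi_0}\Big)^{1/2}w_1(\lambda_0)\sin\theta+\cO(t^{-1+\epsilon}),\\
L_3(x,t)&=1-\tfrac12\big(L_1^2+L_2^2\big)+\cO(t^{-2}),
\end{align*}
where
\begin{equation}\label{theta}
\theta=2tp_0+\nu_0\log(2\varphi_0t)-\frac\pi4-\arg\Gamma(\ii\nu_0)+\arg\sfr_0-2\sfc .
\end{equation}
If $\sfr_0=0$, the leading terms of $L_1$ and $L_2$ are zero.
\end{theorem}

\begin{remark}\label{rem:compare}
In \cite{DIP25} the range is $0<m\le x/t\le M$, and the errors are $\cO(t^{-2/3})$, $\cO(t^{-2/3})$ and $\cO(t^{-7/6})$. The phase is written there with Weierstrass functions, and it coincides with \eqref{theta}; see Appendix \ref{app:elliptic}. The arXiv version, with which we compare, does not have the minus signs in front of $L_1$ and $L_2$. They are necessary, as the independent check in Remark \ref{rem:sign} confirms.
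\end{remark}

The proof rests on two observations. First, the jump $G$ with a \emph{constant} reflection coefficient $r$ and a quadratic phase has an explicit solution in parabolic cylinder functions, which equals the identity when $r=0$. Instead of freezing $r$ at the stationary point, we substitute for it a smooth cut-off extension of $\sfr$. After a diagonal correction, this gives one function on the whole torus which has exactly the jump $G$ and is almost analytic. There are no lenses, discs or matching conditions. Second, $Y$ can be compared with such a function by an a priori estimate. The traceless part of their ratio obeys Cauchy's formula with the kernels $w_j$, which have no additional poles, and the trace is controlled by the determinant. No singular integral equation has to be solved or symmetrized.

Most of the tools are known. The parabolic cylinder model is due to Its \cite{Its81}. The scalar function \eqref{alpha} is the torus version, used in \cite{DIP25}, of the one in \cite{DZ93}. Trading analyticity for a small $\db$-derivative is the idea of McLaughlin and Miller \cite{MM06}. Its application to large time asymptotics by Dieng, McLaughlin and Miller \cite{DMM19} is the closest work in method. There one still opens lenses and evaluates the model at the stationary point. A real variable approach, by successive localizations, is in \cite{Var96,Do11}. The kernels $w_j$ are the coefficients of Sklyanin's $r$-matrix, whose role in the additive Riemann problem is classical \cite{RS86}. Solvability is due to Rodin (see \cite{Rod84} and the references in \cite{DIP25}; compare \cite{CHMS93}). Our proof of it uses positivity as in Zhou's vanishing lemma \cite{Zho89}, and the Lax pair comes from the usual dressing argument. We have not found the parametrix with a variable parameter in the literature. No result of \cite{DIP25} is used in the proofs.

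Section \ref{sec:rhp} contains the solvability and the a priori estimate, and Section \ref{sec:cauchy} proves Theorem \ref{thm1}. The parametrix is built in Section \ref{sec:NSD}, and Theorem \ref{thm2} is proved in Section \ref{sec:proof}. Appendices \ref{app:elliptic} and \ref{app:pc} deal with the elliptic and parabolic cylinder functions.

\section{Riemann-Hilbert problem on the torus}\label{sec:rhp}

We write matrices as $F=F_0I+\sum_{j=1}^3F_j\sigma_j$, so that $\det F=F_0^2-\sum F_j^2$, and $|F|$ is the Hilbert-Schmidt norm. Put
\[
\Lambda=2K\Z+2\ii K'\Z,\qquad \Pi=\{-2K\le\Re\lambda\le0,\ |\Im\lambda|\le K'\} .
\]
If $F$ is automorphic, then $F_j$ changes sign under $\Lambda$ exactly as $w_j$ does, for $j=1,2,3$. An entire automorphic function is a constant that commutes with $\sigma_1$ and $\sigma_3$, so it is scalar. We refer to this fact as Liouville's theorem.

\subsection{Solvability}

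For $n\ge1$, let $\cB_n$ be the Banach algebra of automorphic functions that are analytic off $\Sigma$ and continuous up to it from each side, with boundary values in $H^n(\R/4K\Z)$. We set $\|F\|_l=\|F_+\|_{H^l}+\|F_-\|_{H^l}$.

Let $f\in H^n$ be traceless, with $f(\lambda+2K)=\sigma_3f(\lambda)\sigma_3$. There is a unique traceless $\cC f\in\cB_n$ with $(\cC f)_+-(\cC f)_-=f$, and $\|\cC f\|_l\le C\|f\|_{H^l}$ for $0\le l\le n$. Indeed, $f$ is a Fourier series in the modes $\sigma_j\ee^{\ii\pi a\lambda/2K}$, where $a$ is odd for $j=1,2$ and even for $j=3$. In the strip $0<\Im\lambda<2K'$, the operator $\cC$ divides such a mode by $1-\ee^{-\pi aK'/K}$ if $j=1$, and by $1+\ee^{-\pi aK'/K}$ if $j=2,3$. These numbers are bounded away from zero. Uniqueness is Liouville's theorem.

\begin{proposition}\label{prop:exist}
Riemann-Hilbert problem \ref{rhp} has a solution $Y$, unique up to sign, which is a smooth function of $(x,t)\in\R^2$ with values in every $\cB_n$. Moreover $Y_+^*Y_+=G$, and
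\begin{equation}\label{var}
\partial Y=\cC\big(Y_-(\partial G)G^{-1}Y_-^{-1}\big)\,Y,\qquad \partial=\partial_\lambda,\ \partial_x,\ \partial_t .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{r}, $G$ is smooth in $(\lambda,x,t)$. It is positive definite with determinant one.

Suppose first that $Y\in\cB_n$, $n\ge2$, is a solution. Both boundary values of the automorphic function $Y(\lambda)Y(\bar\lambda)^*$ equal $Y_-GY_-^*>0$. This function is therefore a positive scalar with determinant one, that is, it equals $I$. Hence $Y_-^{-1}=Y_+^*$, $Y_+^*Y_+=G$ and $|Y_\pm|^2=2+|\sfr|^2$. The function $(\partial Y)Y^{-1}$ is traceless and has the additive jump $Y_-(\partial G)G^{-1}Y_-^{-1}$. This gives \eqref{var} whenever the derivative exists. Taking $\partial=\partial_\lambda$, we get
\begin{equation}\label{H1}
\|Y\|_1\le C\big(1+\|\partial_\lambda G\|_{L^2}\big),
\end{equation}
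and then, by induction, a bound for $\|Y\|_n$ in terms of $\|G\|_{H^n}$.

To construct $Y$, let $G^\tau$ be the jump corresponding to $\tau\sfr$, $0\le\tau\le1$. Consider in $\cB_n$ the ordinary differential equation
\begin{equation}\label{ode}
\partial_\tau Y=\cC\big(Y_-(\partial_\tau G^\tau)(G^\tau)^{-1}\operatorname{adj}Y_-\big)\,Y,\qquad Y|_{\tau=0}=I,
\end{equation}
where $\operatorname{adj}$ is the adjugate. The right-hand side is a polynomial in $Y$, and the argument of $\cC$ is traceless. The flow preserves $\det Y=1$, and $X=Y_-^{-1}Y_+$ satisfies $\partial_\tau X=(\partial_\tau G^\tau)(G^\tau)^{-1}X$. So $X=G^\tau$. The bounds above exclude blow-up, and the solution exists up to $\tau=1$. It depends smoothly on the parameters $x,t$. The ratio of any other solution to $Y$ is bounded and has no jump, so it is a scalar with determinant one.
\end{proof}

\subsection{Small norm problem}

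Let $F$ be automorphic and $C^1$ off $\Sigma$. Suppose that $F$ is continuous except at finitely many points $a$ modulo $\Lambda$, where the limits $F^{[a]}=\lim_{\lambda\to a}(\lambda-a)F(\lambda)$ exist. Then, at every other point $\lambda$ where the integral converges absolutely,
\begin{equation}\label{cauchy}
F_j(\lambda)=\frac1\rho\sum_aw_j(\lambda-a)F^{[a]}_j+\frac1{\pi\rho}\iint_\Pi w_j(\lambda-\mu)\,\db F_j(\mu)\,dA(\mu),\qquad j=1,2,3 .
\end{equation}
This is Stokes' theorem for the $\Lambda$-periodic function $\mu\mapsto w_j(\lambda-\mu)F_j(\mu)$, with small discs removed around $\lambda$ and the points $a$.

By a \emph{parametrix} we mean a bounded automorphic function $Z$ with $\det Z=1$ such that:
\begin{itemize}
\item $Z$ is $C^1$ off $\Sigma$, and diagonal on the segment $(0,\ii K')$;
\item except at finitely many points per period, $Z$ has continuous boundary values on $\R$, and $Z_+=Z_-G$.
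\end{itemize}
We put $W=(\db Z)Z^{-1}$ off $\Sigma$.

\begin{proposition}\label{prop:small}
Fix $q>2$. Let $Z$ be a parametrix for which $\varepsilon=\|W\|_{L^q(\Pi)}$ is sufficiently small. Then, for a suitable sign of $Y$, the ratio $R=YZ^{-1}$ extends continuously to $\C$, and $\|R-I\|_\infty\le C\varepsilon$. Moreover,
\begin{equation}\label{LR}
L_1=2\ii R_2(0)+\cO(\varepsilon^2),\qquad L_2=-2\ii R_1(0)+\cO(\varepsilon^2),\qquad L_3=1+\cO(\varepsilon^2).
\end{equation}
The constants and the smallness threshold depend only on $q$ and $J$.
\end{proposition}

\begin{proof}
The function $R$ is bounded and automorphic, has no jump, and satisfies $\db R=-RW$. Since $w_j\in L^{q/(q-1)}(\Pi)$, formula \eqref{cauchy} shows that $R_1,R_2,R_3$ extend continuously and that $|R_j|\le C\varepsilon\|R\|_\infty$. The condition $\det R=1$ reads $R_0^2=1+\sum R_j^2$. Hence $\|R\|_\infty\le C+C\varepsilon\|R\|_\infty$, and so $\|R\|_\infty\le C$. It follows that $R_j=\cO(\varepsilon)$ and $R_0=\pm(1+\sum R_j^2)^{1/2}$, with a constant sign by continuity. We choose the sign $+$.

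Letting $\lambda\to0$ along $(0,\ii K')$, where $Z$ commutes with $\sigma_3$, we obtain
\[
\sum L_j\sigma_j=R(0)\sigma_3R(0)^{-1}=\sigma_3+[R_1(0)\sigma_1+R_2(0)\sigma_2,\sigma_3]+\cO(\varepsilon^2).\qedhere
\]
\end{proof}

\subsection{A scalar function}

For $-2K\le a<0$, let
\begin{equation}\label{alpha}
\alpha_a(\lambda)=\exp\Big(-\frac\ii\rho\int_a^0\nu(\sfr(\eta))\,w_3(\eta-\lambda)\,d\eta\Big).
\end{equation}
Then $\alpha_a^{\sigma_3}$ is automorphic and analytic off $\Sigma$, and $\overline{\alpha_a(\bar\lambda)}=1/\alpha_a(\lambda)$. By Plemelj's formula, $\alpha_{a,+}/\alpha_{a,-}$ equals $1+|\sfr|^2$ on $(a,0)$ and $1$ on $(-2K,a)$. Near its poles $\Im w_3$ is a multiple of the Poisson kernel plus a bounded function. Thus $\int_{-2K}^0|\Im w_3(\eta-\lambda)|\,d\eta$ is bounded, and $\alpha_a^{\pm1}$ are bounded uniformly in $a$.

\section{Proof of Theorem \ref{thm1}}\label{sec:cauchy}

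\subsection{Reconstruction of the Lax pair}

Since $G(0)=I$, Proposition \ref{prop:exist} gives $Y_+(0)=Y_-(0)\in SU(2)$. So $L$ is a smooth real unit vector. Define a vector $P$ by
\[
S:=Y\sigma_3Y^{-1}=\sum_j\Big(L_j+\frac{\lambda}{2\rho}P_j\Big)\sigma_j+\cO(\lambda^2),\qquad \lambda\to0,\quad\Im\lambda>0 .
\]
From $S^2=I$ we get $L\cdot P=0$. The jump of $\Psi=Y\ee^{-\ii tp\sigma_3}$ does not depend on $x$ or $t$. Therefore
\[
(\partial_x\Psi)\Psi^{-1}=(\partial_xY)Y^{-1}-\ii w_3S,\qquad (\partial_t\Psi)\Psi^{-1}=(\partial_tY)Y^{-1}+2\ii w_1w_2S
\]
are traceless, automorphic and meromorphic, with poles only in $\Lambda$. Their principal parts at $0$ are those of the matrices $U,V$ in \eqref{UV}, formed with this $P$. By Liouville's theorem they equal $U$ and $V$.

Since $4(w_2^2-w_3^2)=J_3-J_2$, the $\sigma_1$-component of $\partial_tU-\partial_xV+[U,V]=0$ is
\[
w_1\,(-\partial_tL-\partial_xP+L\times JL)_1+2w_2w_3\,(-\partial_xL+L\times P)_1=0 .
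\]
The other components are its cyclic permutations. Comparing poles, we find $\partial_xL=L\times P$ and $\partial_tL=-\partial_xP+L\times JL$. The first relation and $L\cdot P=0$ give $P=\partial_xL\times L$. The second is then \eqref{LL}.

\subsection{Behavior at large $|x|$}

The function $\sfr\,\ee^{-4\ii tw_1w_2}$ again satisfies \eqref{r}, so we may take $t=0$. By \eqref{strip}, there is $\delta\in(0,K')$ such that $\Im w_3\le-c\Im\lambda$ for $0<\Im\lambda\le\delta$. Let $\chi\in C_c^\infty(-\delta,\delta)$ be equal to $1$ near $0$. Fix $n$, and extend smooth antiperiodic functions $f$ from $\R$ by
\[
f^e(u+\ii v)=\chi(v)\sum_{l=0}^n f^{(l)}(u)\frac{(\ii v)^l}{l!},\qquad\text{so that}\quad |\db f^e|\le C|v|^n .
\]
For $0<\Im\lambda\le K'$, with $f=\bar\sfr/(1+|\sfr|^2)$, put
\[
Z=\begin{pmatrix}1&0\\ \sfr^e\,\ee^{2\ii xw_3}&1\end{pmatrix}\quad\text{if }x<0,\qquad
Z=\alpha_{-2K}^{\sigma_3}\begin{pmatrix}1&f^e\,\ee^{-2\ii xw_3}\\0&1\end{pmatrix}\quad\text{if }x>0 .
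\]
Extend $Z$ by $Z(\bar\lambda)=(Z(\lambda)^*)^{-1}$ and by automorphy. In both cases $Z_-^{-1}Z_+=Z_+^*Z_+=G$, and $Z$ is diagonal on the imaginary axis by \eqref{r}. So $Z$ is a parametrix, and $|W|\le C|v|^n\ee^{-2c|xv|}\le C|x|^{-n}$ on $\Pi$. Proposition \ref{prop:small} yields
\begin{equation}\label{largex}
Y=\pm\big(I+\cO(|x|^{-n})\big)Z,\qquad L-(0,0,1)=\cO(|x|^{-n}).
\end{equation}

We have $\|\partial_x^lG\|_{H^1}\le C_l(1+|x|)$ for all $l$. By \eqref{H1} and repeated differentiation of \eqref{var}, every $\partial_x^lL$ grows at most polynomially. For any smooth $g$ and $0<\kappa\le1$, Taylor's formula gives
\[
|g'(x)|\le2\kappa^{-1}\sup_{[x,x+1]}|g|+\kappa\sup_{[x,x+1]}|g''| .
\]
Taking for $\kappa$ a negative power of $|x|$, we see inductively that all derivatives of $L$ decay rapidly. Thus $L-(0,0,1)$ is Schwartz.

Finally, for $\lambda\in\R\setminus2K\Z$ the matrix $\Psi_+$ solves the $x$-equation. By \eqref{largex},
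\[
\Psi_+=\pm F_-\begin{pmatrix}1&0\\ \sfr&1\end{pmatrix}=\pm F_+\,\alpha_{-2K,+}^{\sigma_3}\begin{pmatrix}1&f\\0&1\end{pmatrix},
\]
where the two signs do not depend on $\lambda$. The first columns give $\sfa=\pm1/\alpha_{-2K,+}$ and $\sfb=\sfr\sfa$. So $\sfa$ has no zeros, and the reflection coefficient is $\sfr$. \qed

\section{Nonlinear steepest descent analysis}\label{sec:NSD}

From now on $t\ge1$, $|\varkappa|\le M$, and $\gamma\in(\frac14,\frac12)$ is fixed. Constants may depend on $\sfr,J,M,\gamma$. Powers and logarithms are principal.

\subsection{Model problem}

For $r\in\C$, write $\nu=\nu(r)$ and
\begin{equation}\label{m}
m(r)=\frac{\ee^{\ii\pi/4-\pi\nu/2}}{\sqrt{2\pi}}\,\Gamma(1-\ii\nu)\,r=\sqrt\nu\,\exp\ii\Big(\arg r-\frac\pi4-\arg\Gamma(\ii\nu)\Big).
\end{equation}
The second form follows from $|\Gamma(1-\ii\nu)|^2=\pi\nu/\sinh\pi\nu$. The first shows that $m$ is smooth in $r\in\C=\R^2$. We denote by $\nabla$ the gradient in $r$.

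\begin{proposition}\label{prop:model}
There are matrices $\Phi_\pm(s,r)$, entire in $s$ and smooth in $r$, such that $\det\Phi_\pm=1$, $\Phi_\pm(s,0)=I$, $\Phi_\pm(s,-r)=\sigma_3\Phi_\pm(s,r)\sigma_3$, and
\begin{equation}\label{modeljump}
\Phi_+=\Phi_-\begin{pmatrix}1+|r|^2&\bar r\,\ee^{\ii s^2/2}\\ r\,\ee^{-\ii s^2/2}&1\end{pmatrix}.
\end{equation}
For $\pm\Im s>0$, put $h=|s|\,|\Im s|$ and
\[
Q(s,r)=(-s)^{-\ii\nu\sigma_3}\Phi_\pm(s,r),\qquad
N(s,r)=\frac1s\begin{pmatrix}0&-\bar m\,(-s)^{-2\ii\nu}\\ m\,(-s)^{2\ii\nu}&0\end{pmatrix}.
\]
Then, uniformly for $r$ in bounded sets,
\begin{equation}\label{Qbounds}
|Q|\le C,\qquad |Q-I|+|\nabla Q|\le Ch^{-\gamma},\qquad |\nabla(Q-N)|\le Ch^{-2\gamma}.
\end{equation}
\end{proposition}

This is the classical parabolic cylinder solution, with its dependence on $r$ recorded. The proof is in Appendix \ref{app:pc}.

\subsection{Conformal variable}\label{sec:variable}

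On $(-2K,0)$ the function $z=w_3$ decreases from $+\infty$ to $-\infty$ with nonzero derivative, and
\[
w_1w_2=\sqrt{(z^2+\rho^2)(z^2+\rho^2k'^2)}=|\omega(z)|,\qquad \omega=z^2+\rho^2k'+\ii\rho(1-k')z .
\]
We have $|\omega|''\ge\Re(\bar\omega\omega'')/|\omega|>0$, and $|\omega|\sim z^2$ at infinity. So $p=\varkappa z-2|\omega|$ has exactly one stationary point $\lambda_0$. It is a nondegenerate maximum and depends analytically on $\varkappa$. Define
\[
\xi(\lambda)=2\operatorname{sgn}(\lambda-\lambda_0)\sqrt{p_0-p(\lambda)},\qquad -2K<\lambda<0,
\]
and extend $\xi$ with period $2K$. Near $0$ we have $p_0-p=2\rho^2\lambda^{-2}(1+\cO(\lambda))$. Thus $\xi$ is meromorphic near $\R$, with simple poles at $2K\Z$. It is an increasing diffeomorphism of $\R/2K\Z$ onto $\R\cup\{\infty\}$, and $\xi'(\lambda_0)=\sqrt{2\varphi_0}$.

By \eqref{strip} and compactness, there are $\delta\in(0,K')$ and $c>0$ such that $\xi$ is analytic for $0<|\Im\lambda|\le\delta$ and, in this part of $\Pi$,
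\[
\Im\xi/\Im\lambda\ge c,\qquad |\xi|\ge c|\lambda-\lambda_0| .
\]
We put $s=\sqrt t\,\xi(\lambda)$. Then $\Im s$ has the sign of $\Im\lambda$, and
\begin{equation}\label{h}
2tp=2tp_0-\frac{s^2}2,\qquad h\ge c^2t\,g(\lambda),\qquad g(\lambda):=|\Re\lambda-\lambda_0|\,|\Im\lambda| .
\end{equation}

\subsection{The parametrix}

Take $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ near $0$, and let $\alpha=\alpha_{\lambda_0}$. For $0<|\Im\lambda|\le K'$ define
\begin{equation}\label{Z}
Z(\lambda)=\alpha(\lambda)^{\sigma_3}\,Q\big(s(\lambda),\tilde\sfr(\lambda)\big),\qquad \tilde\sfr(\lambda)=\ee^{2\ii tp_0}\,\sfr(\Re\lambda)\,\chi(\Im\lambda).
\end{equation}
Where $\chi=0$ we read $Q=I$ and $N=0$, in agreement with their values at $r=0$. Since $Z=\alpha^{\sigma_3}$ near $\Im\lambda=\pm K'$ and $\tilde\sfr(\lambda+2K)=-\tilde\sfr(\lambda)$, the function $Z$ extends automorphically. Below, $Q$, $N$, $m$ and $\nu$ are evaluated at $s(\lambda)$ and $\tilde\sfr(\lambda)$. We put
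\[
\psi=|\db\tilde\sfr|+|\db\,\overline{\tilde\sfr}|,\qquad D=\alpha\cdot(-s)^{-\ii\nu}.
\]
The factor $\ee^{2\ii tp_0}$ does not depend on $\lambda$. So by \eqref{r}, $\psi$ and $\psi|w_j|$ are bounded on $\Pi$, uniformly in $t$.

\begin{proposition}\label{prop:Z}
The function $Z$ is a parametrix, and $|W|\le C\psi\,(tg)^{-\gamma}$ on $\Pi$. The function $D$ has no jump on $\R$, and
\begin{equation}\label{D0}
\lim_{\lambda\to\lambda_0}D(\lambda)=\ee^{\ii\sfc}(2\varphi_0t)^{-\ii\nu_0/2}.
\end{equation}
\end{proposition}

\begin{proof}
On $(-2K,\lambda_0)$ we have $s<0$, and neither $\alpha$ nor $(-s)^{\ii\nu}$ has a jump. On $(\lambda_0,0)$ we have $s>0$, and both have the jump $\ee^{2\pi\nu}=1+|\sfr|^2$. So $D$ has no jump. Near $\R$ we have $Z=D^{\sigma_3}\Phi_\pm(s,\tilde\sfr)$, and on $\R$ we have $\tilde\sfr\,\ee^{-\ii s^2/2}=\sfr\,\ee^{2\ii tp}$. Hence \eqref{modeljump} gives $Z_+=Z_-G$, away from the translates of $\lambda_0$ and $0$. Also $Z$ is bounded, $\det Z=1$, and $Z=\alpha^{\sigma_3}$ on the imaginary axis because $\sfr(0)=0$.

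The functions $\alpha$ and $s$ are analytic off $\Sigma$, so $\db$ acts only on $\tilde\sfr$. Therefore
\begin{equation}\label{W}
W=\alpha^{\sigma_3}(\db Q)Q^{-1}\alpha^{-\sigma_3},\qquad |\db Q|\le C\psi|\nabla Q| ,
\end{equation}
and the bound for $W$ follows from \eqref{Qbounds} and \eqref{h}.

By Appendix \ref{app:elliptic}, $w_3/\rho=(\log\hat\beta)'$, and $\hat\beta(\lambda)/\lambda$ is analytic and positive on $[0,2K)$, with value $1$ at $0$. We integrate by parts in \eqref{alpha} and use $\sfr(0)=0$. As $\lambda\to\lambda_0$,
\[
\log\alpha=\ii\nu_0\log\hat\beta(\lambda_0-\lambda)+\ii\int_{\lambda_0}^0\log\hat\beta(\eta-\lambda)\,d\nu(\sfr(\eta))=\ii\nu_0\log(\lambda_0-\lambda)+\ii\sfc+o(1).
\]
Since $\log(-s)=\log(\lambda_0-\lambda)+\frac12\log(2\varphi_0t)+o(1)$ and $\nu=\nu_0+\cO(|\lambda-\lambda_0|)$, we obtain \eqref{D0}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:proof}

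Choose $2<q<1/\gamma$. Then $g^{-\gamma}\in L^q(\Pi)$, so $\|W\|_{L^q(\Pi)}\le Ct^{-\gamma}$. For large $t$, Proposition \ref{prop:small} applies to $R=YZ^{-1}$ and gives
\begin{equation}\label{Rsmall}
\|R-I\|_\infty\le Ct^{-\gamma}.
\end{equation}
To find the leading term of $R(0)$, we introduce
\[
B=\alpha^{\sigma_3}N\alpha^{-\sigma_3}=\frac1s\begin{pmatrix}0&-\bar mD^2\\ mD^{-2}&0\end{pmatrix},
\]
extended automorphically. The functions $D^{\pm1}$ are bounded and have no jump, and $1/s$ vanishes at $\lambda=0$. So $B$ is continuous off $\lambda_0+\Lambda$, and $B(0)=0$. By \eqref{m} and \eqref{D0}, $mD^{-2}\to\sqrt{\nu_0}\,\ee^{\ii\theta}$ as $\lambda\to\lambda_0$, with $\theta$ given by \eqref{theta}. Hence
\begin{equation}\label{res}
B^{[\lambda_0]}=A\begin{pmatrix}0&-\ee^{-\ii\theta}\\ \ee^{\ii\theta}&0\end{pmatrix}=\ii A\,(\sigma_1\sin\theta-\sigma_2\cos\theta),\qquad A=\Big(\frac{\nu_0}{2\varphi_0t}\Big)^{1/2}.
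\end{equation}

From $\db R=-RW$ and \eqref{W} we get
\[
\db(R+B)=-(R-I)W-\alpha^{\sigma_3}\Big[(\db Q)(Q^{-1}-I)+\db(Q-N)\Big]\alpha^{-\sigma_3}.
\]
Since $\det Q=1$, we have $|Q^{-1}-I|=|Q-I|$. By \eqref{Qbounds}, \eqref{h}, \eqref{Rsmall} and the boundedness of $g$, each of the three terms is $\cO(\psi\,(tg)^{-2\gamma})$. Now $\psi|w_j|$ is bounded, and $g^{-2\gamma}$ is integrable over $\Pi$ because $2\gamma<1$. Formula \eqref{cauchy} for $F=R+B$ at $\lambda=0$ therefore gives
\[
R_j(0)=-\frac{w_j(\lambda_0)}\rho\,B_j^{[\lambda_0]}+\cO(t^{-2\gamma}).
\]
Substituting this and \eqref{res} in \eqref{LR}, we arrive at
\[
L_1=-\frac{2A}\rho\,w_2(\lambda_0)\cos\theta+\cO(t^{-2\gamma}),\qquad L_2=-\frac{2A}\rho\,w_1(\lambda_0)\sin\theta+\cO(t^{-2\gamma}).
\]
As $2\gamma$ may be taken arbitrarily close to $1$, these are the first two formulas of the theorem. By \eqref{LR}, $L_3>0$, so $L_3=(1-L_1^2-L_2^2)^{1/2}$. Since $L_1^2+L_2^2=\cO(t^{-1})$, the third formula follows. \qed

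\begin{remark}\label{rem:sign}
The sign can be checked without any nonlinear analysis. One has $(\cC f)_j(\lambda)=\frac1{2\pi\ii\rho}\int_{-2K}^0w_j(\mu-\lambda)f_j(\mu)\,d\mu$. So by \eqref{ode}, the part of $L_1$ that is linear in $\sfr$ equals
\[
\frac1{\pi\rho}\int_{-2K}^0w_2\,\Im\big(\sfr\,\ee^{2\ii tp}\big)\,d\lambda=\frac{w_2(\lambda_0)\,|\sfr_0|}{\rho\sqrt{\pi\varphi_0t}}\,\sin\Big(2tp_0+\arg\sfr_0-\frac\pi4\Big)+\cO(t^{-3/2}),
\]
by stationary phase. Since $\arg\Gamma(\ii\nu)\to-\pi/2$ as $\nu\to0$, this agrees with Theorem \ref{thm2}, and it is opposite to the formula without the minus sign. The discrepancy appears to come from Section 5.3 of the arXiv version of \cite{DIP25}, where the matrix $I-m_1/\xi$ of that paper is written out with the entries of $I+m_1/\xi$.
\end{remark}

\appendix

\section{Elliptic functions}\label{app:elliptic}

We use the following standard facts \cite[Chapter 22]{DLMF}. The $w_j$ are odd and real on $\R$. Their only poles are simple and lie at the points of $\Lambda$, and $w_j=\rho/\lambda+\cO(\lambda)$. The shift by $2K$ multiplies $(w_1,w_2,w_3)$ by $(-1,-1,1)$, and the shift by $2\ii K'$ multiplies them by $(1,-1,-1)$. Furthermore,
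\[
4(w_i^2-w_j^2)=J_j-J_i,\qquad \rho\,w_j'=-w_1w_2w_3/w_j .
\]
In particular, $\hat\beta'/\hat\beta=w_3/\rho$ and $\hat\beta(\lambda)=\lambda+\cO(\lambda^3)$. On $(0,2K)$ both $w_1$ and $w_2$ are positive.

Let $f$ be $2K$-periodic and meromorphic near $\R$, and suppose it maps $\R/2K\Z$ onto $\R\cup\{\infty\}$ as an increasing diffeomorphism. Then
\begin{equation}\label{strip}
\Im f(\lambda)/\Im\lambda\ge c>0\qquad\text{for }0<|\Im\lambda|\le\delta,
\end{equation}
with some $\delta>0$. Indeed, the quotient $\Im f/((1+|f|^2)\Im\lambda)$ is invariant under $f\mapsto-1/f$, and so extends continuously to all of $\R$ with positive values. The constants are locally uniform when $f$ depends analytically on a parameter. We apply this to $f=-w_3$ and $f=\xi$.

It remains to compare our constants with those of \cite{DIP25}. Differentiating $p$ twice gives their expression
\[
\rho^2\varphi_0=\big[8w_1w_2w_3^2+(w_1^2+w_2^2)(2w_1w_2-\varkappa w_3)\big]_{\lambda=\lambda_0}.
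\]
Their phase is \eqref{theta} with $-2\sfc$ replaced by $-2\sfc_0-\nu_0\log\beta_0^2$, where
\[
\beta(\lambda)=\frac{\sigma(\lambda)\sigma(\lambda-2K)}{\sigma(\lambda+2\ii K')\sigma(\lambda-2K-2\ii K')},\qquad \beta_0=\beta'(0),\qquad \sfc_0=\int_{\lambda_0}^0\log\beta(\eta-\lambda_0)\,d\nu(\sfr(\eta)),
\]
and $\sigma$ is the Weierstrass function for the periods $4K,4\ii K'$. The displayed zeros and poles of $\beta$ have the same sum, so $\beta$ is elliptic. Since $(w_1+w_2)(w_1-w_2)$ is a nonzero constant, $\hat\beta$ has the same zeros and poles. Thus $\beta=\beta_0\hat\beta$. With the branch $\log\beta=\log\beta_0+\log\hat\beta$ we get $\sfc_0=\sfc-\nu_0\log\beta_0$, and the two phases coincide.

\section{Parabolic cylinder functions}\label{app:pc}

Let $E_a(z)=\ee^{z^2/4}D_a(z)$, where $D_a$ is the parabolic cylinder function. It is entire in $a$ and $z$, and $E_0=1$. We use three classical formulas \cite[Chapter XVI]{WW}, \cite[Chapter 12]{DLMF}:
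\begin{gather}
E_a(z)=\frac1{\Gamma(-a)}\int_0^\infty y^{-a-1}\ee^{-zy-y^2/2}\,dy\quad(\Re a<0),\qquad E_a=zE_{a-1}-(a-1)E_{a-2},\notag\\
E_a(z)=\ee^{\ii\pi a}E_a(-z)+\frac{\sqrt{2\pi}}{\Gamma(-a)}\,\ee^{\ii\pi(a+1)/2}\,\ee^{z^2/2}E_{-a-1}(-\ii z).\label{conn}
\end{gather}
Put $e_a(z)=z^{-a}E_a(z)$. Locally uniformly in $a$,
\begin{equation}\label{ea}
|e_a(z)-1|+|\partial_ae_a(z)|\le C|z|^{-2},\qquad \Re z\ge0,\quad |z|\ge1 .
\end{equation}
To see this, rotate the ray of integration to $\arg y=-\frac12\arg z$, where $|\ee^{-y^2/2}-1|\le|y|^2/2$. This bounds $e_a-1$ for $\Re a<0$. The recurrence extends the bound to all $a$, and Cauchy's inequality gives the bound for $\partial_ae_a$.

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $\kappa=\ee^{-\ii\pi/4}m$, $\eta=\ee^{-\ii\pi/4}s$, $c_+=\ee^{3\pi\nu/4}$ and $c_-=\ee^{-\pi\nu/4}$. For a vector function $u$, put $u^\#(s)=\big(-\overline{u_2(\bar s)},\,\overline{u_1(\bar s)}\big)^T$, so that $u^{\#\#}=-u$. Define
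\[
u_\pm=c_\pm\begin{pmatrix}E_{\ii\nu}(\pm\eta)\\ \pm\kappa E_{\ii\nu-1}(\pm\eta)\end{pmatrix},\qquad \Phi_\pm=\big(u_\pm,\ u_\mp^\#\big).
\]
Smoothness, the value at $r=0$ and the symmetry in $r$ are clear.

\emph{The jump.} We have $u_-^\#=c_-\big(\bar\kappa E_{-\ii\nu-1}(-\ii\eta),\,E_{-\ii\nu}(-\ii\eta)\big)^T$, and \eqref{m} gives $r\bar\kappa=\ii\sqrt{2\pi}\,\ee^{\pi\nu/2}/\Gamma(-\ii\nu)$. So \eqref{conn} with $a=\ii\nu$ and $a=\ii\nu-1$ is the first of the identities
\[
u_+=u_-+r\,\ee^{-\ii s^2/2}u_-^\#,\qquad u_+^\#=u_-^\#-\bar r\,\ee^{\ii s^2/2}u_- .
\]
The second follows by applying $\#$. Together they are \eqref{modeljump}.

\emph{Small $s$.} Let $|s|\le1$, so that $h\le|s|^2\le1$. Then $Q$ is bounded, and $|\nabla Q|+|s||\nabla N|\le C(1+|\log|s||)$. Since $0<2\gamma$ and $1<4\gamma$, this implies \eqref{Qbounds}.

\emph{Large $s$.} Let $|s|\ge1$ and $\pm\Im s>0$, and put $z=\pm\eta$. Then $-\frac\pi4<\arg z<\frac{3\pi}4$ and $c_\pm z^{\ii\nu}=(-s)^{\ii\nu}$. Therefore
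\[
Q_{11}=e_{\ii\nu}(z),\qquad Q_{21}=N_{21}\,e_{\ii\nu-1}(z).
\]
The second columns of $Q$ and $N$ are obtained from the first ones by $\#$. We claim that
\begin{equation}\label{large}
|Q-I-N|+|\nabla(Q-N)|\le C\big(|s|^{-2}+\ee^{-h/2}\big).
\end{equation}
For $\arg z\le\pi/2$ this follows from \eqref{ea}. For $\arg z>\pi/2$, formula \eqref{conn} takes the form
\[
e_a(z)=e_a(-z)+c(a)\,z^{-2a-1}\ee^{z^2/2}\,e_{-a-1}(-\ii z),
\]
with $c(a)$ entire, and \eqref{ea} applies at both $-z$ and $-\ii z$. In this sector $|\ee^{z^2/2}|=\ee^{-|\Re s\Im s|}\le\ee^{-h/2}$. The exponential term carries the factor $z^{-1-2\ii\nu}$ in $Q_{11}$, and the factor $N_{21}z^{1-2\ii\nu}=\pm\kappa c_\pm^2$ in $Q_{21}$. Both factors are bounded together with their gradients in $r$. This proves \eqref{large}. Since $h\le|s|^2$, $\gamma<\frac12$ and $|N|+|\nabla N|\le C(1+\log|s|)/|s|$, the bounds \eqref{Qbounds} follow.

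\emph{The determinant.} By \eqref{modeljump}, $\det\Phi_+=\det\Phi_-$. This entire function equals $\det Q$ off $\R$. It is therefore bounded, and it tends to $1$ as $s\to\ii\infty$. So it equals $1$.
\end{proof}

\end{document}
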